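\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathfrak C}
\newcommand{\Hkm}{\mathscr H_k^m}
\newcommand{\Fka}{\mathscr F_{k,a}}
\newcommand{\Ika}{\mathscr I_{k,a}}
\newcommand{\GW}{\widetilde{\Gamma(W)}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

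\begin{document}
\title{Laguerre semigroup and Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Sa\"{\i}d, Kobayashi and {\O}rsted proved that their action $\omega_{k,a}$ of $\mathfrak{sl}(2,\R)$, built from the Dunkl Laplacian, integrates to a unitary representation of the universal covering group and extends to a holomorphic semigroup $\Omega_{k,a}$. We give an elementary proof for the same range of $k$ and $a$. The whole semigroup is defined by one formula on Gaussians. Unitarity comes from Euler's Gamma integral, and boundedness from writing every element as a product of two unitary operators and two multiplications by Gaussians. The spectrum and the integral kernel of the $(k,a)$-generalized Laguerre semigroup follow from the same formula. The proof uses no integration theorem for Lie algebra representations, no holomorphic extension theorem, and no identities for Laguerre polynomials.
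\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Gaussian $e^{-\zeta\Vert x\Vert^2/2}$ remains a Gaussian under the Fourier transform, and also under the Hermite semigroup generated by $\Delta-\Vert x\Vert^2$. Apart from a scalar factor, only $\zeta$ changes, and it moves by a M\"obius map. Behind this lies the Weil representation; see Howe \cite{H} and Folland \cite{F}.

Ben Sa\"{\i}d, Kobayashi and {\O}rsted \cite{BKO} deformed this representation of $\mathfrak{sl}(2,\R)$ by a Dunkl multiplicity function $k$ and a real parameter $a>0$. Their main theorem says that the deformed action integrates to a unitary representation $\Omega_{k,a}$, which extends holomorphically to a complex semigroup.

The aim of this article is to prove that theorem by taking the behaviour of Gaussians as the definition:
\begin{equation}\label{eqn:main}
\Omega_{k,a}(\gamma)\Bigl(p(x)\exp\Bigl(i\tau\frac{\Vert x\Vert^a}{a}\Bigr)\Bigr)
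=(C\tau+D)^{-\mu_m}\,p(x)\exp\Bigl(i\,\frac{A\tau+B}{C\tau+D}\,\frac{\Vert x\Vert^a}{a}\Bigr).
\end{equation}
Here $\gamma$ lies over the matrix $\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)$, $\Im\tau>0$, $p$ is a $k$-harmonic polynomial of degree $m$, and $\mu_m$ is given in \eqref{eqn:mu}.

Section \ref{subsec:1.1} states the main theorem, and Section \ref{subsec:1.2} the results on the Laguerre semigroup. In Section \ref{subsec:1.3} we compare the proof with earlier work.

\subsection{The $\mathfrak{sl}_2$-triple and the representation $\Omega_{k,a}$}\label{subsec:1.1}
\hfill\break
Let $\mathscr R$ be a reduced root system in $\R^N$ with Coxeter group $\CC$, and let $k=(k_\alpha)$ be a $\CC$-invariant function on $\mathscr R$. We write $\Delta_k$ for the Dunkl Laplacian (see \eqref{eqn:DL}), and $\Hkm$ for the space of homogeneous polynomials of degree $m$ that it annihilates. Put $\langle k\rangle:=\frac12\sum_{\alpha\in\mathscr R}k_\alpha$ and
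\begin{equation}\label{eqn:mu}
\mu_m:=\frac{2m+2\langle k\rangle+N+a-2}{a},\qquad u:=\frac{\Vert x\Vert^a}{a}.
\end{equation}
Throughout we make the assumption of \cite{BKO}:
\[
a>0,\qquad k\ge0,\qquad a+2\langle k\rangle+N-2>0.
\]
Thus $\mu_m>0$ for all $m\in\N$. The Hilbert space is
\[
L^2_{k,a}:=L^2(\R^N,\vartheta_{k,a}(x)dx),\qquad
\vartheta_{k,a}(x):=\Vert x\Vert^{a-2}\prod_{\alpha\in\mathscr R}|\langle\alpha,x\rangle|^{k_\alpha},
\]
and $W_{k,a}$ denotes the span of the functions $p(x)u^\ell e^{-u}$ with $\ell,m\in\N$ and $p\in\Hkm$.

Let $E$ be the Euler operator. On the basis
${\bf e}^+=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$,
${\bf e}^-=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)$,
${\bf h}=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$
of $\mathfrak{sl}(2,\C)$, define a linear map $\omega_{k,a}$ by
\[
\omega_{k,a}({\bf e}^+):=\frac ia\Vert x\Vert^a,\qquad
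\omega_{k,a}({\bf e}^-):=\frac ia\Vert x\Vert^{2-a}\Delta_k,\qquad
\omega_{k,a}({\bf h}):=\frac2aE+\mu_0.
\]
These operators form an $\mathfrak{sl}_2$-triple, but the proof will not use this.

Let $G$ be the universal covering group of $SL(2,\R)$, and $K$ the preimage of $SO(2)$. We set
${\bf k}:=\bigl(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\bigr)$ and
${\bf n}^-:=\frac12\bigl(\begin{smallmatrix}-i&-1\\-1&i\end{smallmatrix}\bigr)$.
The symbol $\pi(\lambda)$ stands for the irreducible unitary representation of $G$ of lowest weight $\lambda+1$. It is generated by a $K$-finite vector $v$ with ${\bf k}v=(\lambda+1)v$ and ${\bf n}^-v=0$. Its existence for $\lambda>-1$ will come out of the proof.

The \emph{Olshanski semigroup} is $\Gamma(W):=SL(2,\R)\exp(iW)\subset SL(2,\C)$, where
\[
W:=\Bigl\{\begin{pmatrix}\alpha&\beta\\ \delta&-\alpha\end{pmatrix}\in\mathfrak{sl}(2,\R):
\alpha^2+\beta\delta\le0,\ \beta\ge\delta\Bigr\}.
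\]
Its universal covering semigroup $\GW$ is homeomorphic to $G\times W$ through $(g,X)\mapsto g\Exp(iX)$; see \cite{HN}. We set $(g\Exp(iX))^\sharp:=\Exp(iX)g^{-1}$.

\begin{thmalph}[see Section \ref{subsec:proof}]\label{thm:A}
~
\begin{enumerate}[\upshape 1)]
\item There is a unique unitary representation $\Omega_{k,a}$ of $G$ on $L^2_{k,a}$ such that
\begin{equation}\label{eqn:lift}
\frac d{dt}\Big|_{t=0}\Omega_{k,a}(\Exp tX)f=\omega_{k,a}(X)f
\end{equation}
for all $X\in\mathfrak{sl}(2,\R)$ and $f\in W_{k,a}$. Its space of $K$-finite vectors is $W_{k,a}$.
\item It commutes with $\CC$, and as a representation of $\CC\times G$,
\[
L^2_{k,a}\simeq\sideset{}{^\oplus}\sum_{m\in\N}\Hkm\otimes\pi(\mu_m-1).
\]
\item Formula \eqref{eqn:main} extends $\Omega_{k,a}$ to a representation of $\GW$ by contractions, with $\Omega_{k,a}(\gamma)^*=\Omega_{k,a}(\gamma^\sharp)$. The map $(\gamma,f)\mapsto\Omega_{k,a}(\gamma)f$ is continuous, and it is holomorphic in $\gamma$ on the interior of $\GW$.
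\end{enumerate}
\end{thmalph}

This is \cite[Theorems 3.30 and 3.31, and Section 3.8]{BKO}.

\subsection{The holomorphic semigroup $\Ika(z)$ and its kernel}\label{subsec:1.2}
\hfill\break
Let $\Delta_{k,a}:=\Vert x\Vert^{2-a}\Delta_k-\Vert x\Vert^a=-a\,\omega_{k,a}({\bf k})$. For $\Re z\ge0$ put $\gamma_z:=\Exp(-z{\bf k})\in\GW$, so that $K=\{\gamma_{it}:t\in\R\}$.

\begin{thmalph}[see Section \ref{subsec:proof}]\label{thm:B}
~
\begin{enumerate}[\upshape 1)]
\item $\Delta_{k,a}$ is essentially self-adjoint on $W_{k,a}$. The spectrum of its closure consists of the eigenvalues $-a(2\ell+\mu_m)$, each of finite multiplicity. Here $\ell,m\in\N$, and $m\le1$ if $N=1$.
\item The Laguerre semigroup $\Ika(z):=\exp(\frac za\Delta_{k,a})$ equals $\Omega_{k,a}(\gamma_z)$ and has norm $e^{-\mu_0\Re z}$. It is unitary for $\Re z=0$. For $\Re z>0$ it is Hilbert--Schmidt and depends holomorphically on $z$.
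\end{enumerate}
\end{thmalph}

To write the kernel, set $\nu:=\langle k\rangle+\frac{N-2}2$ and define polynomials $Z_m$ by
\begin{equation}\label{eqn:Z}
\sum_{m=0}^\infty Z_m(t)q^m=\frac{1-q^2}{(1-2qt+q^2)^{\nu+1}}.
\end{equation}
In terms of Gegenbauer polynomials, $Z_m=\frac{m+\nu}{\nu}C_m^\nu$, read as a limit if $\nu=0$. With the normalized Bessel function $\widetilde I_\lambda(w):=\sum_{n\ge0}\frac{(w/2)^{2n}}{n!\,\Gamma(\lambda+n+1)}$, put
\[
h_{k,a}(r,s;z;t):=\Gamma(\mu_0)\frac{e^{-\frac1a(r^a+s^a)\coth z}}{(\sinh z)^{\mu_0}}
\sum_{m=0}^\infty\Bigl(\frac w2\Bigr)^{\frac{2m}a}\widetilde I_{\mu_m-1}(w)Z_m(t),
\qquad w=\frac{2(rs)^{a/2}}{a\sinh z}.
\]
All powers of $\sinh z$, including those in $(w/2)^{2m/a}$, refer to the branch $\log\sinh z=z+\Log\frac{1-e^{-2z}}2$. For unit vectors $\xi,\eta$, let
\[
\Lambda_{k,a}(r\xi,s\eta;z):=\bigl(\widetilde V_k\,h_{k,a}(r,s;z;\cdot)\bigr)(\xi,\eta),
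\qquad c_{k,a}^{-1}:=\int_{\R^N}e^{-u}\vartheta_{k,a}(x)dx,
\]
where $\widetilde V_k$ comes from the Dunkl intertwining operator (see \eqref{eqn:V}).

\begin{thmalph}[see Section \ref{sec:4}]\label{thm:C}
Let $\Re z\ge0$, $z\notin i\pi\Z$ and $f\in L^2_{k,a}$. Then
\begin{equation}\label{eqn:kernel}
\Ika(z)f(x)=c_{k,a}\int_{\R^N}\Lambda_{k,a}(x,y;z)f(y)\vartheta_{k,a}(y)dy.
\end{equation}
The integral converges absolutely if $\Re z>0$ or if $f$ has compact support. In the remaining case it is the $L^2$-limit of the integrals over $\Vert y\Vert\le R$ as $R\to\infty$.
\end{thmalph}

Theorems \ref{thm:B} and \ref{thm:C} contain \cite[Theorems A, B and C]{BKO}. Section \ref{sec:5} recovers \cite[Theorem D]{BKO} on the generalized Fourier transform. We do not revisit the further applications in \cite{BKO}, such as the closed kernels for $a=1,2$ and the Heisenberg inequality.

\subsection{Relation to earlier work}\label{subsec:1.3}
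\hfill\break
The proof in \cite{BKO} starts from the Lie algebra. It builds a Laguerre basis, computes the raising and lowering operators, and checks infinitesimal unitarity. It then invokes the integration theorem for discretely decomposable $(\mathfrak g,K)$-modules \cite{Ko}, followed by the extension theorem of Hilgert and Neeb \cite[Theorem B]{HN2}. The same route is followed in the recent paper of Aoyama \cite{A}, and Hikawa \cite{Hi} relies on it. Here its ingredients are replaced as follows.
\begin{center}\small
\begin{tabular}{l|l|l}
 & in \cite{BKO} & here\\ \hline
lifting to $G$ & integration of $(\mathfrak g,K)$-modules & the Gamma integral \eqref{eqn:gram}\\
extension to $\GW$ & holomorphic extension theorem & Lemma \ref{lem:fact} and $e^{-su}\le1$\\
eigenfunctions & theory of Laguerre polynomials & Taylor coefficients of \eqref{eqn:main}\\
kernel & Hille--Hardy identity & the Gamma integral, termwise
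\end{tabular}
\end{center}
From Dunkl theory, Theorems \ref{thm:A} and \ref{thm:B} need only the decomposition of $L^2$ of the sphere (Fact \ref{fact:H}). Theorem \ref{thm:C} also needs the reproducing kernels of its summands (Fact \ref{fact:V}). These facts involve neither $a$ nor the semigroup, and \cite{BKO} uses them too.

Several of the ideas are known.
\begin{itemize}
\item[--] The reduction to the half-line by $k$-harmonics is that of \cite{BKO}. It goes back to Kobayashi--Mano \cite{KM} for $(k,a)=(0,1)$ and to Ben Sa\"{\i}d \cite{B} for $a=2$. Our normalization appears in \cite[Section 2]{Hi}.
\item[--] The half-line representations were constructed by Ranga Rao \cite{RR}, and by Kostant \cite{Kos} using Nelson's theorem. They can also be obtained from the analytically continued holomorphic discrete series by the Laplace transform; see Sally \cite{S}, Rossi--Vergne \cite{RV} and Davidson--\'Olafsson--Zhang \cite{DOZ}. This is the approach closest to ours. The Laplace transform turns Gaussians into reproducing kernels, and for $\gamma\in G$ it turns \eqref{eqn:main} into their classical transformation law.
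\item[--] Gaussians and M\"obius semigroups are standard tools for the oscillator semigroup \cite{F,Hil,H,N}. Radial transforms with complex matrices were studied by Wolf \cite{Wo}. For the Laguerre generating function as a $K$-type expansion, see \cite{FOO}.
\end{itemize}
The contribution of this article is to use the transformation law as the definition on the whole semigroup, and to obtain boundedness from an elementary factorization. No holomorphic model and no analytic continuation in the weight are then needed.

\medbreak
\textbf{Notation}\enspace
$\N=\{0,1,2,\dots\}$, $\R_+=(0,\infty)$ and $\Pi=\{\tau\in\C:\Im\tau>0\}$. The principal logarithm is $\Log$. Inner products are linear in the first variable, and unitary representations are strongly continuous.

\section{Preliminaries on the Dunkl Laplacian}\label{sec:2}

\subsection{$k$-harmonic polynomials}
\hfill\break
Let $\mathscr R^+$ be a positive system, and $r_\alpha$ the reflection in $\alpha^\perp$. The Dunkl Laplacian is
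\begin{equation}\label{eqn:DL}
\Delta_kf(x)=\Delta f(x)+\sum_{\alpha\in\mathscr R^+}k_\alpha
\Bigl(\frac{2\langle\nabla f(x),\alpha\rangle}{\langle\alpha,x\rangle}
-\Vert\alpha\Vert^2\frac{f(x)-f(r_\alpha x)}{\langle\alpha,x\rangle^2}\Bigr).
\end{equation}
It commutes with $\CC$, so $\CC$ acts on $\Hkm$. Let $\sigma_k$ be the probability measure on $S^{N-1}$ with density proportional to $\vartheta_{k,a}$.

\begin{fact}[Dunkl \cite{D88}]\label{fact:H}
$L^2(S^{N-1},\sigma_k)$ is the orthogonal Hilbert sum of the spaces $\Hkm|_{S^{N-1}}$, $m\in\N$.
\end{fact}

Counting dimensions shows that $\Hkm\ne0$ for all $m$ if $N\ge2$, and exactly for $m=0,1$ if $N=1$.

\subsection{Reduction to the half-line}
\hfill\break
For $\mu>0$ put $L^2_\mu:=L^2(\R_+,u^{\mu-1}du)$, and define a linear map $\omega_\mu$ on $\mathfrak{sl}(2,\C)$ by
\[
\omega_\mu({\bf e}^+):=iu,\qquad
\omega_\mu({\bf e}^-):=i(u\partial_u^2+\mu\partial_u),\qquad
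\omega_\mu({\bf h}):=2u\partial_u+\mu.
\]
We abbreviate the function $p(x)f(\Vert x\Vert^a/a)$ to $pf$.

\begin{lem}\label{lem:polar}
~
\begin{enumerate}[\upshape 1)]
\item After rescaling the norm of each $\Hkm$, the maps $p\otimes f\mapsto pf$ give a unitary isomorphism
\begin{equation}\label{eqn:sum}
\sideset{}{^\oplus}\sum_{m\in\N}\Hkm\otimes L^2_{\mu_m}\xrightarrow{\ \sim\ }L^2_{k,a}.
\end{equation}
\item $\omega_{k,a}(X)(pf)=p\,\omega_{\mu_m}(X)f$ for $p\in\Hkm$ and $f\in C^\infty(\R_+)$.
\end{enumerate}
\end{lem}

\begin{proof}
1) In polar coordinates $x=r\xi$ we have $du=r^{a-1}dr$, and therefore
\begin{equation}\label{eqn:polar}
c_{k,a}\vartheta_{k,a}(x)dx=\frac{u^{\mu_0-1}du}{\Gamma(\mu_0)}\,d\sigma_k(\xi),
\qquad p(x)=(au)^{m/a}p(\xi).
\end{equation}
The constant is found by integrating $e^{-u}$. Multiplication by $u^{m/a}$ is unitary from $L^2_{\mu_m}$ onto $L^2_{\mu_0}$, so Fact \ref{fact:H} gives the claim.

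2) This is clear for ${\bf e}^+$, and for ${\bf h}$ it follows from $Ep=mp$ and $Eu=au$. A radial function $F(r)$ is $\CC$-invariant and has gradient $F'(r)x/r$. Hence \eqref{eqn:DL} and $\Delta_kp=0$ give
\[
\Delta_k\bigl(p(x)F(r)\bigr)=p(x)\Bigl(F''(r)+\frac{2m+2\langle k\rangle+N-1}{r}F'(r)\Bigr).
\]
For $F(r)=f(r^a/a)$ the right-hand side is $ar^{a-2}p(x)(uf''+\mu_mf')$. This is the assertion for ${\bf e}^-$.
\end{proof}

\section{The representation $\Omega_{k,a}$ of the Olshanski semigroup}\label{sec:3}

In this section we prove Theorems \ref{thm:A} and \ref{thm:B}. The main step is Theorem \ref{thm:half}. Until Section \ref{subsec:proof} we work in $L^2_\mu$ for a fixed $\mu>0$.

\subsection{Gaussians on the half-line}
\hfill\break
For $\tau\in\Pi$ put $\psi_\tau(u):=e^{i\tau u}$. We call these functions, and their products with $k$-harmonic polynomials, \emph{Gaussians}. The map $\tau\mapsto\psi_\tau\in L^2_\mu$ is holomorphic by dominated convergence. Euler's integral gives
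\begin{equation}\label{eqn:gram}
\langle\psi_\tau,\psi_\sigma\rangle=\Gamma(\mu)\Bigl(\frac{\tau-\bar\sigma}{i}\Bigr)^{-\mu}
\qquad(\tau,\sigma\in\Pi),
\end{equation}
with the principal branch.

\begin{lem}\label{lem:gauss}
~
\begin{enumerate}[\upshape 1)]
\item The $\psi_\tau$ are linearly independent, and their span $\mathscr G$ is dense in $L^2_\mu$.
\item For $X=\bigl(\begin{smallmatrix}\alpha&\beta\\ \delta&-\alpha\end{smallmatrix}\bigr)\in\mathfrak{sl}(2,\C)$,
\begin{equation}\label{eqn:inf}
\omega_\mu(X)\psi_\tau=(\beta+2\alpha\tau-\delta\tau^2)\,\partial_\tau\psi_\tau-\mu(\delta\tau-\alpha)\psi_\tau.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
1) They are eigenfunctions of $\partial_u$ with distinct eigenvalues. If $f$ is orthogonal to $\psi_{t+i}$ for all real $t$, then the integrable function $f(u)e^{-u}u^{\mu-1}$ on $\R_+$ has zero Fourier transform, so $f=0$.

2) Substitute $\partial_u\psi_\tau=i\tau\psi_\tau$ and $iu\psi_\tau=\partial_\tau\psi_\tau$ into the definition of $\omega_\mu$.
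\end{proof}

\subsection{M\"obius maps of the upper half-plane}
\hfill\break
A matrix $\gamma=\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)\in SL(2,\C)$ acts by $\gamma\tau=\frac{A\tau+B}{C\tau+D}$, and we put $j(\gamma,\tau):=C\tau+D$. Elements of $\GW$ act through their matrices. For $s\ge0$, the element $n_s:=\Exp(is\,{\bf e}^+)$ acts by $\tau\mapsto\tau+is$.

To describe $\gamma_z$, parametrize $\Pi$ by $\tau(w):=i\frac{1+w}{1-w}$, $|w|<1$. The matrix of $\gamma_z$ is the first factor in the identity
\begin{equation}\label{eqn:gz}
\begin{pmatrix}\cosh z&i\sinh z\\-i\sinh z&\cosh z\end{pmatrix}
\begin{pmatrix}i(1+w)\\1-w\end{pmatrix}
=e^z\begin{pmatrix}i(1+e^{-2z}w)\\1-e^{-2z}w\end{pmatrix}.
\end{equation}
Hence $\gamma_z\tau(w)=\tau(e^{-2z}w)$.

\begin{lem}\label{lem:fact}
Every $\gamma\in\Gamma(W)$ maps $\Pi$ into itself, and is a product of matrices
\[
\gamma=n_s\,g\,n_t\,g'\qquad\text{with }s,t\ge0\text{ and }g,g'\in SL(2,\R).
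\]
\end{lem}

\begin{proof}
The cone $W$ consists of the matrices $S({\bf e}^+-{\bf e}^-)$ with $S$ real, symmetric and positive semidefinite. Conjugation by $g\in SL(2,\R)$ replaces $S$ by $gS\,{}^tg$, which can be made equal to $\operatorname{diag}(s,0)$ or $\operatorname{diag}(s,s)$ with $s\ge0$. So each element of $\exp(iW)$ is $SL(2,\R)$-conjugate to the matrix of $n_s$ or of $\gamma_s$. This proves $\gamma\Pi\subset\Pi$.

Thus $\gamma\Pi$ is either a half-plane $\Pi+it$ with $t\ge0$, or a Euclidean disc in $\Pi$. In the first case $n_t^{-1}\gamma$ maps $\Pi$ onto itself, so $\gamma=n_tg'$ with $g'\in SL(2,\R)$. In the second case, lower the disc by $s\ge0$ until it touches the real axis, and choose $g\in SL(2,\R)$ sending $\infty$ to the point of contact. Then $g^{-1}n_s^{-1}\gamma$ maps $\Pi$ onto a half-plane contained in $\Pi$, and so it equals $n_tg'$ as in the first case.
\end{proof}

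\subsection{Construction of the representation}
\hfill\break
By Lemma \ref{lem:fact}, $j$ has no zero on the simply connected space $\GW\times\Pi$. Let $\log j$ be its continuous logarithm vanishing at $\gamma=1$, and put $j^{-\mu}:=e^{-\mu\log j}$. The identity $j(\gamma\gamma',\tau)=j(\gamma,\gamma'\tau)j(\gamma',\tau)$ also holds for $j^{-\mu}$, because two continuous logarithms of one function on a connected space coincide once they agree at a point.

\begin{thm}\label{thm:half}
The formula
\begin{equation}\label{eqn:def}
\Omega_\mu(\gamma)\psi_\tau:=j(\gamma,\tau)^{-\mu}\psi_{\gamma\tau}
\end{equation}
defines a representation of $\GW$ by contractions of $L^2_\mu$. It is unitary on $G$ and satisfies $\Omega_\mu(\gamma)^*=\Omega_\mu(\gamma^\sharp)$. For every $f\in L^2_\mu$ the map $\gamma\mapsto\Omega_\mu(\gamma)f$ is continuous, and holomorphic on the interior.
\end{thm}

\begin{proof}
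By Lemma \ref{lem:gauss} 1) and the identity for $j^{-\mu}$, formula \eqref{eqn:def} defines a representation on the vector space $\mathscr G$.

The matrix of $\gamma^\sharp$ is $\bar\gamma^{-1}=\bigl(\begin{smallmatrix}\bar D&-\bar B\\-\bar C&\bar A\end{smallmatrix}\bigr)$. Therefore
\[
j(\gamma,\tau)\,\frac{\gamma\tau-\bar\sigma}{i}
=\frac{A\tau+B-\bar\sigma(C\tau+D)}{i}
=\overline{j(\gamma^\sharp,\sigma)}\;\frac{\tau-\overline{\gamma^\sharp\sigma}}{i}.
\]
Raise the outer expressions to the power $-\mu$, factor by factor. The branches are continuous in $\gamma$ and agree at $\gamma=1$, so \eqref{eqn:gram} gives
\begin{equation}\label{eqn:adj}
\langle\Omega_\mu(\gamma)\psi_\tau,\psi_\sigma\rangle=\langle\psi_\tau,\Omega_\mu(\gamma^\sharp)\psi_\sigma\rangle.
\end{equation}
For $g\in G$ we have $g^\sharp=g^{-1}$. Hence $\Omega_\mu(g)$ is an isometry of $\mathscr G$ onto itself.

Next, $\Omega_\mu(n_s)\psi_\tau=\psi_{\tau+is}=e^{-su}\psi_\tau$. So $\Omega_\mu(n_s)$ is multiplication by $e^{-su}$, which is a contraction. Given $\gamma\in\GW$, Lemma \ref{lem:fact} provides $\gamma'=n_sgn_tg'$, with $g,g'\in G$, that has the same matrix as $\gamma$. Then $\log j(\gamma,\cdot)-\log j(\gamma',\cdot)$ is a constant in $2\pi i\Z$. Thus $\Omega_\mu(\gamma)$ is the contraction $\Omega_\mu(\gamma')$ times a scalar of modulus one.

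All the operators now extend to $L^2_\mu$, and the semigroup law and \eqref{eqn:adj} persist. For $f\in\mathscr G$, continuity and holomorphy in $\gamma$ are visible in \eqref{eqn:def}. If $f_n\to f$, then $\Omega_\mu(\gamma)f_n\to\Omega_\mu(\gamma)f$ uniformly in $\gamma$, so both properties hold for all $f$.
\end{proof}

\subsection{$K$-types as Taylor coefficients}
\hfill\break
Define $\phi_w$ and $f_\ell$ by
\begin{equation}\label{eqn:phi}
\phi_w:=(1-w)^{-\mu}\psi_{\tau(w)}
=(1-w)^{-\mu}\exp\Bigl(-u-\frac{2uw}{1-w}\Bigr)
=\sum_{\ell=0}^\infty f_\ell(u)\,w^\ell\qquad(|w|<1).
\end{equation}
Expanding the exponential shows that $e^uf_\ell$ is a polynomial with leading term $(-2u)^\ell/\ell!$. (It is the Laguerre polynomial $L_\ell^{(\mu-1)}(2u)$.) So the $f_\ell$ have the same span as the $u^\ell e^{-u}$. Since $w\mapsto\phi_w\in L^2_\mu$ is holomorphic, \eqref{eqn:phi} is also its Taylor series in $L^2_\mu$.

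We shall use the following observation, which is seen by pairing with the orthogonal complement.
\begin{itemize}
\item[(T)] A holomorphic map from the unit disc to a Hilbert space takes its values in a given closed subspace if and only if its Taylor coefficients lie in that subspace.
\end{itemize}

\begin{prop}\label{prop:K}
The $f_\ell$ form an orthogonal basis of $L^2_\mu$, and
\begin{equation}\label{eqn:eig}
\Omega_\mu(\gamma_z)f_\ell=e^{-z(2\ell+\mu)}f_\ell\qquad(\Re z\ge0).
\end{equation}
The restriction of $\Omega_\mu$ to $G$ is irreducible.
\end{prop}

\begin{proof}
By \eqref{eqn:gz} and continuity in $z$,
\[
\log j(\gamma_z,\tau(w))=z+\Log(1-e^{-2z}w)-\Log(1-w).
\]
Hence
\begin{equation}\label{eqn:rot}
\Omega_\mu(\gamma_z)\phi_w=e^{-\mu z}\phi_{e^{-2z}w},
\end{equation}
and comparing coefficients gives \eqref{eqn:eig}. The $f_\ell$ transform by distinct characters of $K$, which acts unitarily, so they are orthogonal. By (T), their closed span contains every $\psi_\tau$ and is therefore $L^2_\mu$.

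Let $P$ be an orthogonal projection commuting with $G$. It preserves the $K$-eigenspace $\C f_0$, so $Pf_0$ is $0$ or $f_0$. As $G$ is transitive on $\Pi$, the translates of $f_0=\psi_i$ span $\mathscr G$. Thus $P$ is $0$ or the identity.
\end{proof}

\subsection{The integrability of $\omega_{k,a}$}\label{subsec:proof}
\hfill\break
Using \eqref{eqn:sum}, we define
\[
\Omega_{k,a}(\gamma):=\sideset{}{^\oplus}\sum_{m\in\N}\id\otimes\,\Omega_{\mu_m}(\gamma).
\]
This is formula \eqref{eqn:main}. In a product $p\phi_w$ or $pf_\ell$ with $p\in\Hkm$, we always take $\mu=\mu_m$. Let $p$ run through orthogonal bases of the spaces $\Hkm$. By Proposition \ref{prop:K}, the $pf_\ell$ then form an orthogonal basis of $L^2_{k,a}$, and their span is $W_{k,a}$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
3) The properties in Theorem \ref{thm:half} pass to Hilbert sums, again by uniform approximation. Joint continuity in $(\gamma,f)$ follows because the operators are contractions.

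1) Let $X=\bigl(\begin{smallmatrix}\alpha&\beta\\ \delta&-\alpha\end{smallmatrix}\bigr)\in\mathfrak{sl}(2,\R)$. At $t=0$, the derivatives of $(\Exp tX)\tau$ and of $\log j(\Exp tX,\tau)$ are $\beta+2\alpha\tau-\delta\tau^2$ and $\delta\tau-\alpha$. By \eqref{eqn:inf} and Lemma \ref{lem:polar} 2), equation \eqref{eqn:lift} therefore holds for every Gaussian $f=p\psi_\tau$.

To pass between Gaussians and $W_{k,a}$, consider the map
\[
w\longmapsto\bigl(p\phi_w,\ \omega_{k,a}(X)(p\phi_w)\bigr)\in L^2_{k,a}\oplus L^2_{k,a}.
\]
It is holomorphic by \eqref{eqn:inf}. Its Taylor coefficients are $(pf_\ell,\omega_{k,a}(X)(pf_\ell))$, since derivatives in $u$ and $w$ commute. Applying (T) to the graph of a closed operator $T$ on $L^2_{k,a}$, we get
\begin{equation}\label{eqn:graph}
T\text{ extends }\omega_{k,a}(X)\text{ on the Gaussians}
\iff T\text{ extends }\omega_{k,a}(X)\text{ on }W_{k,a}.
\end{equation}
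The generator of a unitary one-parameter group is closed. Hence \eqref{eqn:lift} holds on $W_{k,a}$.

Suppose $\Omega'$ is another unitary representation satisfying \eqref{eqn:lift} on $W_{k,a}$, and let $T'$ be the generator of $\Omega'(\Exp tX)$. If $f$ is a Gaussian, then $F(t):=\Omega_{k,a}(\Exp tX)f$ is a Gaussian for each $t$. So $\frac d{dt}F(t)=\omega_{k,a}(X)F(t)=T'F(t)$ by \eqref{eqn:graph}. It follows that $\Omega'(\Exp(-tX))F(t)$ has zero derivative, that is, $F(t)=\Omega'(\Exp tX)f$. The Gaussians span a dense subspace and one-parameter subgroups generate $G$, so $\Omega'=\Omega_{k,a}$ on $G$.

Finally, only finitely many basis vectors $pf_\ell$ have $2\ell+\mu_m$ below a given bound. By \eqref{eqn:eig}, the $K$-finite vectors are thus exactly their finite linear combinations.

2) The group $\CC$ acts on the first factors in \eqref{eqn:sum}, and $G$ acts irreducibly on the second ones. Setting $\tau=i$ in \eqref{eqn:inf} gives $\omega_\mu({\bf k})f_0=\mu f_0$ and $\omega_\mu({\bf n}^-)f_0=0$. So $\Omega_{\mu_m}|_G$ is $\pi(\mu_m-1)$.
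\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Differentiate \eqref{eqn:eig} along $z=it$ and use \eqref{eqn:lift}. This gives
\[
\Delta_{k,a}(pf_\ell)=-a(2\ell+\mu_m)\,pf_\ell.
\]
An operator with real eigenvalues on an orthogonal basis is essentially self-adjoint on the span of that basis. Here the eigenvalues, counted with multiplicity, tend to $-\infty$. This proves 1).

By \eqref{eqn:eig}, $\Ika(z)$ and $\Omega_{k,a}(\gamma_z)$ are the same diagonal operator, with entries $e^{-z(2\ell+\mu_m)}$. The norm, unitarity and holomorphy are read off from these entries. For $\Re z>0$ they are square summable, because $\mu_m=\mu_0+2m/a$ and $\dim\Hkm\le(m+1)^N$.
\end{proof}

\begin{rem}
Formula \eqref{eqn:main} also gives the faithfulness statement \cite[Theorem 3.39 (6)]{BKO}. If $\Omega_{k,a}(\gamma)=\Omega_{k,a}(\gamma')$, then $\gamma$ and $\gamma'$ induce the same M\"obius map, so they differ by a central element $\gamma_{n\pi i}$, $n\in\Z$. This element acts on the $m$-th summand by $e^{-n\pi i\mu_m}$. Hence the two operators are equal exactly when $n\mu_0,n\mu_1\in2\Z$. Such an $n\ne0$ exists if and only if $a$ and $\langle k\rangle$ are both rational.
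\end{rem}

\section{The integral kernel of the holomorphic semigroup $\Ika(z)$}\label{sec:4}

In this section we prove Theorem \ref{thm:C} by testing \eqref{eqn:kernel} on Gaussians.

\subsection{Reproducing kernels on the sphere}
\hfill\break
Dunkl's intertwining operator $V_k$ is the degree-preserving linear bijection of polynomials that fixes $1$ and carries partial derivatives to Dunkl operators \cite{D91}.

\begin{fact}\label{fact:V}
~
\begin{enumerate}[\upshape 1)]
\item {\upshape(R\"osler \cite{R})} For $\xi\in S^{N-1}$ there is a probability measure $\kappa_\xi$ on the closed unit ball such that $V_kq(\xi)=\int q\,d\kappa_\xi$ for all polynomials $q$. For $h\in C([-1,1])$ one sets
\begin{equation}\label{eqn:V}
(\widetilde V_kh)(\xi,\eta):=\int h(\langle y,\eta\rangle)\,d\kappa_\xi(y)\qquad(\xi,\eta\in S^{N-1}).
\end{equation}
\item {\upshape(Xu \cite{X}; see also \cite[Chapter 5]{DX})} $P_m:=\widetilde V_kZ_m$ is the kernel of the orthogonal projection of $L^2(S^{N-1},\sigma_k)$ onto $\Hkm|_{S^{N-1}}$.
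\end{enumerate}
\end{fact}

\begin{rem}
Part 2) is usually stated for $N\ge2$ and $\nu>0$. The other cases are elementary. For $N=2$ and $k\equiv0$ we have $Z_0=1$ and $Z_m(\cos\theta)=2\cos m\theta$ for $m\ge1$, as required.

For $N=1$ the claim is that $P_0=1$, $P_1=\xi\eta$, and $P_m=0$ for $m\ge2$. If $k=0$, this holds because \eqref{eqn:Z} equals $1\pm q$ at $t=\pm1$. If $k>0$, then $\kappa_\xi$ is the image under $t\mapsto t\xi$ of the probability measure proportional to $(1+t)(1-t^2)^{k-1}dt$ on $[-1,1]$; see \cite[Theorem 5.1]{D91}. The mean of the latter measure is $1/(2k+1)$, while $Z_1(t)=(2k+1)t$. For $m\ge2$, the Gegenbauer polynomial $Z_m$ is orthogonal to $1\pm t$ for the weight $(1-t^2)^{k-1}$.
\end{rem}

\subsection{Convergence of the kernel}
\hfill\break
Write $x=r\xi$, $y=s\eta$, $u=r^a/a$ and $v=s^a/a$. Inserting the Bessel series into the definition of $h_{k,a}$ leads to
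\begin{equation}\label{eqn:double}
\Lambda_{k,a}(x,y;z)=\Gamma(\mu_0)\,e^{-(u+v)\coth z}\sum_{m,n\in\N}
\frac{(uv)^{m/a+n}\,P_m(\xi,\eta)}{n!\,\Gamma(\mu_m+n)\,(\sinh z)^{\mu_m+2n}}.
\end{equation}
The next estimate justifies the rearrangement and the termwise use of $\widetilde V_k$.

\begin{lem}\label{lem:bound}
Put $\rho:=\sqrt{uv}/|\sinh z|$. There is a constant $M=M(k,a,N)$ such that the $(m,n)$-th term of the sum in \eqref{eqn:double} has modulus at most
\[
M\,|\sinh z|^{-\mu_0}e^{4\rho}\,2^{-m/a}\frac{\rho^n}{n!}.
\]
The same holds with $P_m(\xi,\eta)$ replaced by $Z_m(t)$, $-1\le t\le1$.
\end{lem}

\begin{proof}
Cauchy's estimate for \eqref{eqn:Z} on $|q|=2^{-1/a}$ gives $|Z_m|\le M_12^{m/a}$ on $[-1,1]$. By \eqref{eqn:V}, $P_m$ obeys the same bound. Next, there is $c>0$, depending only on $\mu_0$, such that
\[
\Gamma(\mu_0+b)\ge Y^b\int_Y^\infty t^{\mu_0-1}e^{-t}dt\ge c\,Y^be^{-2Y}\qquad(b,Y\ge0).
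\]
With $b=2m/a+n$ and $Y=2\rho$ this gives $\rho^{2m/a+n}/\Gamma(\mu_m+n)\le c^{-1}2^{-2m/a}e^{4\rho}$. Multiplying the two bounds proves the lemma.
\end{proof}

So the series converges locally uniformly, and $\Lambda_{k,a}$ is continuous in $z$ for $\Re z\ge0$, $z\notin i\pi\Z$. Even with absolute values inside the sum, the right-hand side of \eqref{eqn:double} is bounded by a constant times
\begin{equation}\label{eqn:major}
|\sinh z|^{-\mu_0}\exp\Bigl(-(u+v)\Re\coth z+\frac{5\sqrt{uv}}{|\sinh z|}\Bigr).
\end{equation}

\subsection{Integration against Gaussians}

\begin{proof}[Proof of Theorem \ref{thm:C}]
First let $\Re z>0$, so that $\Re\coth z>0$. For fixed $x$, the majorant \eqref{eqn:major} lies in $L^2_{k,a}$ as a function of $y$. Hence the integral in \eqref{eqn:kernel} converges absolutely, may be computed termwise, and is a bounded linear functional of $f$. Since $L^2$-convergent sequences have almost everywhere convergent subsequences, it suffices to prove \eqref{eqn:kernel} for Gaussians.

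Take $f(y)=p(y)e^{-\zeta v}$ with $p\in\Hkm$ and $\Re\zeta>0$, and write $\mu=\mu_m$. By \eqref{eqn:polar} and Fact \ref{fact:V} 2), the right-hand side of \eqref{eqn:kernel} is
\begin{align*}
&p(x)e^{-u\coth z}\sum_{n=0}^\infty\frac{u^n}{n!\,\Gamma(\mu+n)(\sinh z)^{\mu+2n}}
\int_0^\infty v^{\mu+n-1}e^{-(\zeta+\coth z)v}dv\\
&\qquad=\frac{p(x)}{(\sinh z)^\mu(\zeta+\coth z)^\mu}
\exp\Bigl(-u\coth z+\frac{u}{(\sinh z)^2(\zeta+\coth z)}\Bigr)\\
&\qquad=\frac{p(x)}{(\sinh z)^\mu(\zeta+\coth z)^\mu}
\exp\Bigl(-u\,\frac{\zeta\cosh z+\sinh z}{\zeta\sinh z+\cosh z}\Bigr).
\end{align*}
By the matrix in \eqref{eqn:gz}, the last exponential is $\psi_{\gamma_z(i\zeta)}$, and $j(\gamma_z,i\zeta)=(\zeta+\coth z)\sinh z$. The branches match, since $\log j(\gamma_z,i\zeta)$ and $\log\sinh z+\Log(\zeta+\coth z)$ are continuous in $(z,\zeta)$ and real for $z,\zeta>0$. So the result is $\Omega_{k,a}(\gamma_z)f=\Ika(z)f$.

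Now let $\Re z=0$, and let $f$ have compact support. Then $f$ is integrable for $\vartheta_{k,a}(y)dy$. Apply \eqref{eqn:kernel} at $z+\epsilon$ and let $\epsilon\downarrow0$. The left-hand side converges in $L^2_{k,a}$ by Theorem \ref{thm:A} 3). The right-hand side converges pointwise by \eqref{eqn:major} and dominated convergence. For general $f$, truncate to $\Vert y\Vert\le R$ and use the boundedness of $\Ika(z)$.
\end{proof}

\section{Application to the $(k,a)$-generalized Fourier transform}\label{sec:5}

The $(k,a)$-generalized Fourier transform of \cite{BKO} is $\Fka:=e^{\pi i\mu_0/2}\Ika(\frac{\pi i}2)$. Its Hecke identity is now a special case of the definition \eqref{eqn:main}. The other two properties below are deduced as in \cite[Section 5.1]{BKO}.

\begin{coro}
~
\begin{enumerate}[\upshape 1)]
\item $\Fka$ is unitary, and for $p\in\Hkm$ and $\Re\zeta>0$,
\[
\Fka(p\,e^{-\zeta u})=e^{-\pi im/a}\,\zeta^{-\mu_m}\,p\,e^{-u/\zeta}.
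\]
\item On $W_{k,a}$ we have $\Fka\circ E=-(E+a\mu_0)\circ\Fka$ and
\[
\Fka\circ\Vert x\Vert^a=-\Vert x\Vert^{2-a}\Delta_k\circ\Fka,\qquad
\Fka\circ\Vert x\Vert^{2-a}\Delta_k=-\Vert x\Vert^a\circ\Fka.
\]
\item $\Fka$ has finite order exactly when $a\in\Q$. If $a=q/q'$ in lowest terms, the order is $2q$.
\end{enumerate}
\end{coro}

\begin{proof}
Unitarity is part of Theorem \ref{thm:B}. The formula in 1) is \eqref{eqn:rot} with $z=\frac{\pi i}2$ and $\zeta=\frac{1+w}{1-w}$.

By \eqref{eqn:eig}, $\Fka$ multiplies $pf_\ell$ by $(-1)^\ell e^{-\pi im/a}$. These scalars generate the same group as $-1$ and $e^{\pi i/a}$, which gives 3).

In particular $\Fka$ preserves $W_{k,a}$. Conjugation by $\gamma_{\pi i/2}$ sends ${\bf h}$ to $-{\bf h}$ and ${\bf e}^\pm$ to $-{\bf e}^\mp$, so 2) follows from \eqref{eqn:lift}.
\end{proof}

\end{document}
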